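# Short proofs of singularity for the near-critical Ising model and two hierarchical field theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Garban and Kupiainen proved that thermal near-critical scaling limits of the planar FK-Ising model are singular with respect to the critical limit. They also proved that the hierarchical sine-Gordon and $\Phi^4_3$ fields are singular with respect to the hierarchical free field. We give simpler proofs of all three theorems. For the Ising model we use local tests that are exactly orthogonal across positions and scales, which removes near-critical scaling theory from the argument. The hierarchical proofs need neither high-order expansions nor a large-field decomposition.

## 1. Introduction

### 1.1 Previous results

The three theorems are Theorems 2.5, 4.5 and 5.4 of Garban and Kupiainen [GK]. I know of no other proofs of them.

Singularity of near-critical percolation is due to Nolin and Werner [NW]. For non-hierarchical fields, see [GM] for sine-Gordon below $6\pi$ and [BG, OOT, HKN] for $\Phi^4_3$. In contrast, a single near-critical Ising spin interface is absolutely continuous with respect to the critical one [Fe].

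### 1.2 Statements

Let $\mathcal H$ be the compact metrizable quad-crossing space of Schramm and Smirnov [SS].

**Theorem 1.** *Let $O$ be a nonempty open planar set, and let $\mu_n,\mu_n'$ be laws of bond configurations on the square lattice of mesh $1/n$. Suppose that in each rectangle in $O$, given all other edges, they are FK-Ising measures with some boundary condition and with parameters $p_c$ and $p_n$ respectively, where*
$$\liminf_n\, n|p_n-p_c|>0 .$$
*If they converge in $\mathcal H$ along a common subsequence, then their limits are mutually singular.*

This contains [GK, Theorem 2.5]. That theorem concerns coloured configurations $(\omega^+,\omega^-)\in\mathcal H^2$ in $[-1,1]^2$ at $\beta=\beta_c+\lambda/n$, $\lambda\ne0$, with plane, periodic, plus or free boundary conditions. Take $p_n=1-e^{-2\beta}$. The map $(\omega^+,\omega^-)\mapsto\omega^+\cup\omega^-$ is continuous, and two measures with singular images are singular.

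The hierarchical models are defined in Section 3. Their block size is any integer $L\ge2$.

**Theorem 2.** *For $1\le\beta<2$ and $a\neq0$, the cut-off hierarchical sine-Gordon measures converge, and the limit is singular with respect to the hierarchical free field.*

**Theorem 3.** *For $\lambda>0$, the cut-off hierarchical $\Phi^4_3$ measures are relatively compact, and every limit point is singular with respect to the hierarchical free field.*

The $\Phi^4_3$ measure of [GK] is by definition the limit of these measures, so Theorem 3 contains their singularity theorem. Uniqueness of the limit point is not used and is not reproved here.

### 1.3 What is new

The contribution is the proofs.

**Ising.** The proof in [GK] counts crossings of small squares and compares two logarithmically divergent sums, one for the mean and one for the variance. These estimates rest on the scaling theory of Duminil-Copin and Manolescu [DM]: near-critical crossing and arm estimates, stability and quasi-multiplicativity of the mixing rate, and sharp covariance and derivative formulas.

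None of that theory is used here. We centre each crossing event conditionally on a surrounding circuit. The centred variables are orthogonal, so the variance bound is immediate. The only off-critical estimate is a computation with $2\times2$ matrices. The two estimates we quote concern the critical model alone: box crossing and the asymptotics of the magnetization.

**Sine-Gordon.** The proof in [GK] uses an expansion whose order diverges as $\beta\uparrow2$, followed by second and fourth moment estimates. In a Fourier norm that ignores constants, first order suffices for all $\beta<2$. Singularity then follows from an estimate on one block.

**$\Phi^4_3$.** Two uniform derivative bounds replace the small-field/large-field decomposition and the degree-twelve expansion of [GK].

Detecting singularity by summing many mesoscopic biases is an idea of [NW], also used in [GK]. The Hellinger argument in Section 3 is Kakutani's [Ka].

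## 2. The Ising model

### 2.1 Background

Write $\phi^1_{p,\Omega}$ and $\phi^0_{p,\Omega}$ for the wired and free FK-Ising measures. We use the Markov property, the FKG inequality, the usual monotonicities, duality and the Edwards–Sokal coupling [Gr].

A *lattice domain* is a bounded simply connected open set $\Omega$ whose boundary is a union of edges. Its edges are those whose interior lies in $\Omega$.

Domains converge in the Carathéodory sense, seen from a fixed point [Po, Chapter 1]. This means that every compact subset of $\Omega$ lies in $\Omega_n$ eventually, and every point of $\partial\Omega$ is a limit of points of $\partial\Omega_n$. A sequence of simply connected domains lying between two fixed discs around that point has a convergent subsequence.

We quote two critical results.

**(RSW)** [DHN, Theorem 1]. At $p_c$, the crossing probability of a rectangle of bounded aspect ratio is bounded away from $0$ and $1$, uniformly in its size and boundary condition.

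**(M)** [CHI, Theorem 1.2 and §2.6]. Let $x$ be a vertex nearest to the fixed point, and set $m(\Omega)=\phi^1_{p_c,\Omega}(x\leftrightarrow\partial\Omega)$. If uniformly bounded lattice domains $\Omega_n$ of mesh $1/n$ converge to $\Omega$, then $n^{1/8}m(\Omega_n)$ converges to a positive number depending only on $\Omega$.

The paper [CHI] is written for Hausdorff convergence of boundaries and notes the extension to Carathéodory convergence in §2.6. See also the general treatment [CHI2].

### 2.2 The test

Pass to a subsequence on which $p_n-p_c$ has constant sign. We treat the case $p_n\ge p_c+\kappa/n$, where $0<\kappa\le1/3$. For the other sign, exchange open and dual-open paths throughout. This is legitimate because the only property of $\mathcal H$ used on configurations, (P) below, holds for both kinds of path.

Take a maximal coupling $(\omega,\omega')$ of the two limit laws, and let $\mathcal E=\{\omega=\omega'\}$. We must show that $\mathbb P(\mathcal E)=0$. By Skorokhod's theorem, we may enlarge the probability space to carry configurations $\omega_n\sim\mu_n$ and $\omega_n'\sim\mu_n'$ with $\omega_n\to\omega$ and $\omega_n'\to\omega'$ almost surely.

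Fix an axis-parallel rectangle $S_0\subset O$ of diameter at most $1$, outside the null set in Lemma 3 below. Cut it into $10^k\times10^k$ equal *cells of level $k$*. We may assume that all their coordinates are irrational. Constants $c,C>0$ may depend on $S_0$ and $\kappa$, but not on $n$ or the cell. Statements about a cell hold for $n$ large, depending on its level.

Give a cell $S$ affine coordinates in which it is $[-5,5]^2$, and put $S^t=[-t,t]^2$. *Ring $j$* consists of the rectangle $[-j-1,-j]\times[-j-1,j+1]$ and its three images under quarter turns. Define two events:

- $F_S$: each rectangle of ring $3$ is crossed the long way by an open path. We call four such paths a *frame*.
- $D_S$: each rectangle of ring $1$ is crossed the long way by a dual-open path.

By (RSW) and FKG, both have probability at least $c$ at $p_c$, under any boundary condition.

On $F_S$, take the outermost crossing in each of the four rectangles. Let $\Omega_S$ be the component of the centre in the complement of these crossings. It is a lattice domain with open boundary edges, and $\operatorname{int}S^3\subset\Omega_S\subset S^4$. It contains every connected set that contains the centre and avoids some frame.

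An outermost crossing is found by exploring the points of the rectangle that can be reached from its outer side without meeting an open edge. This reveals no edge of $\Omega_S$. Hence, at parameter $p$,
$$\text{given }\Omega_S\text{ and all edges outside it, the law inside is }\phi^1_{p,\Omega_S}.\tag{1}$$
For an integer $K\ge1$ define
$$X^p_S=\mathbf 1_{F_S}\big(\phi^1_{p,\Omega_S}(D_S)-\mathbf 1_{D_S}\big),\qquad T^p=\sum_{k=K+1}^{2K}10^{-k}\sum_{S\text{ of level }k}X^p_S .$$

**Lemma 1 (orthogonality).** *At parameter $p$, the variables $X_S^p$ are orthogonal. Consequently $\mathbb E(T^p)^2\le K$.*

*Proof.* Let $S'\neq S$ be a cell no larger than $S$, and suppose $F_{S'}$ occurs. Then $\Omega_{S'}$ lies strictly inside or strictly outside each of the eight rectangles of $S$. Its boundary is open, so neither a dual crossing of such a rectangle nor the exploration of an outermost crossing can enter it. Thus $X_S^p$ does not depend on the edges of $\Omega_{S'}$.

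By (1), $X_{S'}^p$ has mean zero given $\Omega_{S'}$ and the edges outside it. This proves orthogonality. Finally, $|X_S^p|\le1$ and there are $100^k$ cells of level $k$. ∎

The next two lemmas are proved in Sections 2.3 and 2.4.

**Lemma 2 (drift).** *For a cell of level $k$, $\;X_S^{p_c}-X_S^{p_n}\ge c\,10^{-k}\,\mathbf 1_{F_S}$.*

**Lemma 3 (the test depends only on the limit).** *For almost every $S_0$, almost surely on $\mathcal E$, every cell satisfies $X_S^{p_c}(\omega_n)-X_S^{p_c}(\omega_n')\to0$.*

**Proof of Theorem 1.** Let $N_k$ count the cells of level $k$ that have a frame in $\omega'_n$. By (RSW) and monotonicity, $N_k$ dominates a binomial variable with parameters $100^k$ and $c$. Lemma 2 gives
$$T^{p_c}(\omega_n')\ge T^{p_n}(\omega_n')+c\sum_{k=K+1}^{2K}100^{-k}N_k .$$
By Chebyshev's inequality there is $b>0$, independent of $K$, such that the last term is at least $3bK$ with probability at least $1-C\,100^{-K}$. Lemma 1 now gives, for large $n$,
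$$\mathbb P\big(T^{p_c}(\omega_n)>bK\big)\le C/K,\qquad \mathbb P\big(T^{p_c}(\omega_n')<2bK\big)\le C/K .$$
By Lemma 3, the difference of these two statistics tends to zero on $\mathcal E$. Hence $\mathbb P(\mathcal E)\le2C/K$ for every $K$. ∎

### 2.3 The drift

**Lemma 4.** *Let $e$ be a vertical edge, and let $\Lambda$ be the box of radius $R$ lattice steps around an endpoint of $e$. If $R$ is large and $|p-p_c|\le1/R$, then*
$$\phi^1_{p,\Lambda}(\omega_e)-\phi^0_{p,\Lambda}(\omega_e)\ge c/R .$$

*Proof.* Let $p=1-e^{-2\beta}$ and $\tanh\beta^*=e^{-2\beta}$. Consider the Ising model with free boundary on the cylinder $(\mathbb Z/N\mathbb Z)\times\{0,\dots,H\}$, where $N=4R$. Its partition function is proportional to $\langle f,V^{H+1}f\rangle$, where $f$ is the constant vector and, in terms of Pauli matrices,
$$V=e^{\frac{\beta^*}2\sum\sigma^x_j}\,e^{\beta\sum\sigma^z_j\sigma^z_{j+1}}\,e^{\frac{\beta^*}2\sum\sigma^x_j}.$$
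The Jordan–Wigner transformation [SML] identifies an invariant subspace containing $f$ with $\bigotimes_k\mathbb C^2$, where $k=\pi/N,3\pi/N,\dots,\pi-\pi/N$. With Pauli matrices $\tau_k$ on the factors,
$$f=\bigotimes_k(1,0),\qquad \sum_j\sigma_j^x=2\sum_k\tau_k^z,\qquad \sum_j\sigma_j^z\sigma_{j+1}^z=2\sum_k(\sin k\;\tau_k^x-\cos k\;\tau_k^z).$$
Multiplying three $2\times2$ matrices gives $V=\bigotimes_k\exp\big(\varepsilon_k(\cos\theta_k\,\tau^z+\sin\theta_k\,\tau^x)\big)$, where $\varepsilon_k>0$ and
$$\cosh\varepsilon_k=\cosh2(\beta-\beta^*)+1-\cos k,\qquad \sinh\varepsilon_k\,\sin\theta_k=\sinh2\beta\,\sin k .$$

Let $uv$ be a vertical edge between rows $h-1$ and $h$. Inserting $\sigma^x_j$ after $h$ factors $V$ computes the expectation of $e^{-2\beta\sigma_u\sigma_v}$. Averaging over $j$ and letting $H\to\infty$, we find that this expectation tends to
$$I(h)=\frac2N\sum_k\Big(\cos\theta_k+(1-\cos\theta_k)e^{-2h\varepsilon_k}\Big).$$
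For $k=\pi/N$ we have $\varepsilon_k\le C/R$, and therefore $\sin\theta_k\ge c$. This one term gives $I(2R)-I(\infty)\ge c/R$.

By the Edwards–Sokal coupling, the expectation is an affine function, with bounded slope, of the probability that $uv$ is open. For $2R\le h\le H-2R$, the box of radius $R$ around $uv$ embeds in the cylinder. That probability then lies between $\phi^0_{p,\Lambda}(\omega_e)$ and $\phi^1_{p,\Lambda}(\omega_e)$, which proves the lemma. ∎

**Proof of Lemma 2.** Let $R=\lceil2n\operatorname{diam}S\rceil\le3n$. Fix the value of $\Omega_S$, and write $\phi_t=\phi^1_{t,\Omega_S}$ for $p_c\le t\le p_c+\kappa/n$.

Let $e$ be a vertical edge in $S^{1/2}$. Its box $\Lambda$ contains $S$, so $\phi_t(\omega_e)\ge\phi^1_{t,\Lambda}(\omega_e)$. On $D_S$, the outermost dual crossings of ring $1$ enclose $e$ with free boundary conditions, so $\phi_t(\omega_e\mid D_S)\le\phi^0_{t,\Lambda}(\omega_e)$.

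There are at least $cR^2$ such edges. Using Lemma 4 for these and FKG for the others,
$$\frac{d}{dt}\log\phi_t(D_S)=\frac1{t(1-t)}\sum_e\big(\phi_t(\omega_e\mid D_S)-\phi_t(\omega_e)\big)\le-cR .$$
Integration and monotonicity give $\phi_{p_n}(D_S)\le e^{-c10^{-k}}\phi_{p_c}(D_S)$. Since $\phi_{p_c}(D_S)\ge c$, the lemma follows. ∎

### 2.4 Passing to the limit

We first show that the magnetization at the centre of $S$ controls how the centring depends on the domain.

**Lemma 5.** *For lattice domains $\operatorname{int}S^3\subset\Omega'\subset\Omega$,*
$$\big|\phi^1_{p_c,\Omega'}(D_S)-\phi^1_{p_c,\Omega}(D_S)\big|\le C\Big(\frac{m(\Omega')}{m(\Omega)}-1\Big).$$

*Proof.* Write $\phi=\phi^1_{p_c,\Omega}$ and $E=\{x\leftrightarrow\partial\Omega\}$. Let $B$ be the event that all edges of $\Omega$ outside $\Omega'$ are open. These edges, together with $\partial\Omega$, form a connected graph. So $\phi(\cdot\mid B)=\phi^1_{p_c,\Omega'}$ and $\phi(E\mid B)=m(\Omega')$.

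Let $b_1$ and $b_0$ be the conditional probabilities of $B$ when all sides of the faces meeting $S^2$ are open, respectively closed. Both $\phi(B)$ and $\phi(B\mid D_S)$ lie in $[b_0,b_1]$, so $|\operatorname{Cov}(B,D_S)|\le b_1-b_0$. The lemma follows, on dividing by $\phi(B)$, from
$$\operatorname{Cov}(B,E)\ge c\,m(\Omega)(b_1-b_0).\tag{2}$$

To prove (2), explore outwards for the innermost open circuit $\Gamma$ in $S^{5/2}$ surrounding those faces. If it exists, reveal everything inside it. Let $\mathcal G$ be the information revealed.

Each revealed edge moves the conditional probabilities of the increasing events $B$ and $E$ in the same direction. These two martingales therefore have nonnegative covariance. (This is the decision-tree form of FKG; compare [Gl].) Hence
$$\operatorname{Cov}(B,E)\ge\phi\big[\operatorname{Cov}(B,E\mid\mathcal G)\big],$$
and by FKG,
$$\operatorname{Cov}(B,E\mid\mathcal G)=\phi(E^c\mid\mathcal G)\big(\phi(B\mid\mathcal G)-\phi(B\mid\mathcal G,E^c)\big)\ge0 .$$
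By FKG and (RSW), with probability at least $c\,m(\Omega)$ the circuit $\Gamma$ exists and is connected to $x$. On this $\mathcal G$-measurable event we have three bounds.

- $\phi(E^c\mid\mathcal G)\ge c$, because a dual circuit in $S^3\setminus S^{5/2}$ prevents $E$.
- $\phi(B\mid\mathcal G)\ge b_1$, because $\Gamma$ is open.
- $\phi(B\mid\mathcal G,E^c)\le b_0$. Indeed, condition on the cluster of $\Gamma$, which misses $\partial\Omega$. If it touches an edge required by $B$, then $B$ is impossible. Otherwise $B$ has the same probability as if all edges touching or enclosed by the cluster were closed.

Together these give (2). ∎

**Proof of Lemma 3.** We work on $\mathcal E$.

*Step 1: transferring crossings.* A quad is a topological rectangle with two marked opposite ends. We claim the following, with either sequence in the first role.

> **(P)** Suppose an open (respectively dual-open) path of $\omega_n$ crosses a quad $q$ for infinitely many $n$. Then for every $\eta>0$ and all large $n$, $\omega_n'$ has a path of the same kind that stays within $\eta$ of $q$ and joins the $\eta$-neighbourhoods of its ends.

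Recall the definitions in [SS, §1.3]. One writes $q'<q$ if every crossing of $q$ contains a crossing of $q'$, and this persists under small perturbations of both quads. Every quad has arbitrarily close smaller and larger quads. An element of $\mathcal H$ is a closed, downward-closed set of quads. The topology is generated by the sets $\{\omega:q\notin\omega\}$ and $\{\omega:\omega\cap\mathcal U\ne\emptyset\}$, with $\mathcal U$ open.

Thus if $q\in\omega_n$ infinitely often, then $q\in\omega=\omega'$, and each $q'<q$ belongs to $\omega_n'$ eventually. This is (P) for open paths.

If $q$ has a dual crossing in $\omega_n$ infinitely often, then the transposed quad $q^\perp$ is absent from $\omega_n$ infinitely often. By the previous paragraph with the sequences exchanged, each $q''>q^\perp$ is eventually absent from $\omega_n'$. Planar duality gives (P) for dual paths.

*Step 2: choosing $S_0$.* For vertical crossings of $Q=[a,b]\times[c,d]$, put $Q^\eta=[a-\eta,b+\eta]\times[c+\eta,d-\eta]$. Horizontal crossings are treated symmetrically.

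Fix one of the two sequences, a kind of path, and a set $U$ that is empty or a filled simple polygon with rational vertices. Call $Q$ *good* if, for all large $n$, it has a crossing that avoids $U$. Call $Q$ *exceptional* if it is not good but $Q^\eta$ is good for all small $\eta>0$.

Goodness is monotone along each line $\eta\mapsto Q^\eta$, so each such line contains at most one exceptional rectangle. There are countably many choices of sequence, kind and $U$. By Fubini's theorem, almost every $Q$ is almost surely not exceptional for any of them.

The coordinates of each ring rectangle of each cell are an invertible linear function of those of $S_0$. So for almost every $S_0$, almost surely no ring rectangle is exceptional.

*Step 3: conclusion.* Taking $U=\emptyset$, Steps 1 and 2 show that $\mathbf 1_{F_S}$ and $\mathbf 1_{D_S}$ are eventually constant and agree for the two sequences. We may therefore assume that $F_S$ holds in both, with domains $\Omega_n$ and $\Omega_n'$. By compactness, it suffices to consider a subsequence along which $\Omega_n\to\Omega$ and $\Omega_n'\to\Omega'$.

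We show that $\Omega=\Omega'$. Any compact subset of $\Omega$ lies in the interior of a rational polygon $U\subset\Omega$ containing the centre. Choose another such polygon $U^+\subset\Omega$ with $U\subset\operatorname{int}U^+$. Along the subsequence, the outermost frame of $\omega_n$ eventually avoids $U^+$.

Let $Q$ be a rectangle of ring $3$. The frame's crossing of $Q$ lies in the component of $Q\setminus U^+$ containing the three sides of $Q$ on $\partial S^4$. The closure of this component is a fixed quad at positive distance from $U$. By (P) and Step 2, $\omega_n'$ eventually crosses $Q$ while avoiding $U$.

So $\omega_n'$ has a frame avoiding $U$, which gives $U\subset\Omega_n'$. Hence $\Omega\subset\Omega'$, and equality follows by symmetry.

The component $\Omega_n''$ of the centre in $\Omega_n\cap\Omega_n'$ is then a lattice domain that also converges to $\Omega$. By (M), both $m(\Omega_n'')/m(\Omega_n)$ and $m(\Omega_n'')/m(\Omega_n')$ tend to $1$. Two applications of Lemma 5 give
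$$\phi^1_{p_c,\Omega_n}(D_S)-\phi^1_{p_c,\Omega_n'}(D_S)\to0 .\qquad∎$$

This completes the proof of Theorem 1.

## 3. The hierarchical fields

### 3.1 Definitions and a criterion

Let $d\in\{2,3\}$, $\Lambda_n=\{0,\dots,L^n-1\}^d$ and $\ell=L^{-(d-2)/2}$. Under the hierarchical free field $P^0$, the variable $\psi^0$ is Gaussian and
$$\psi^n_x=\ell\,\psi^{n-1}_{\lfloor x/L\rfloor}+z^n_x,\qquad x\in\Lambda_n .$$
The layers $z^n$ are independent, and layer $n$ consists of $L^{d(n-1)}$ independent blocks with law $\gamma$ on $\mathbb R^{L^d}$. As in [GK]:

- for $d=2$, the coordinates are independent $N(0,2\log L)$ variables;
- for $d=3$, $\gamma$ is the standard Gaussian measure on the hyperplane $\sum_xz_x=0$.

The cut-off measure with potential $v_N^N$ has density proportional to $\exp\big(-\sum_{x\in\Lambda_N}v_N^N(\psi_x^N)\big)$ with respect to $P^0$. Its marginal on the layers up to $n$ has the same form, with potential $v_n^N=\mathcal R^{N-n}v^N_N$, where
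$$\mathcal Rv(\psi)=-\log\int e^{-\sum_xv(\ell\psi+z_x)}\,\gamma(dz).$$
Potentials matter only up to additive constants. Convergence of measures means convergence of these marginals.

**Lemma 6.** *Suppose that for all large $n$ the marginal of a measure $P$ has this form, with potential $v_n$. Let $\rho_{n,\psi}(z)\propto e^{-\sum_xv_n(\psi+z_x)}$ be normalized as a probability density with respect to $\gamma$, and put*
$$H_n=\inf_\psi\frac12\int\big(\sqrt{\rho_{n,\psi}}-1\big)^2d\gamma .$$
*If $\sum_nL^{dn}H_n=\infty$, then $P\perp P^0$.*

*Proof.* Let $M_n$ be the density of the $n$th marginal. Then $M_n/M_{n-1}$ is a product of one factor $\rho_{n,\psi}$ per block, where each $\psi$ is determined by earlier layers. Since $\int\sqrt{\rho_{n,\psi}}\,d\gamma\le1-H_n$,
$$E^0\sqrt{M_n}\le(1-H_n)^{L^{d(n-1)}}E^0\sqrt{M_{n-1}} .$$
So $E^0\sqrt{M_n}\to0$. This quantity bounds both $P^0(M_n\ge1)$ and $P(M_n<1)$. ∎

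### 3.2 Sine-Gordon: proof of Theorem 2

Here $d=2$ and $\theta=L^{2-\beta}>1$. The cut-off potential is $v_N^N=w_N$, where $w_n(\psi)=a\theta^{-n}\cos(\sqrt\beta\,\psi)$.

**Construction.** We use the classical Koenigs linearization argument. Fourier coefficients are a standard coordinate system for this model; see for example [BH]. For $v=\sum_j\hat v_je^{ij\sqrt\beta\psi}$, set $\|v\|=\sum_{j\ne0}|\hat v_j|$.

We have $\mathcal Rv=-L^2\log(Ge^{-v})$, where the Gaussian convolution $G$ multiplies $\hat v_j$ by $L^{-\beta j^2}$. Therefore
$$\|L^2Gv\|\le\theta\|v\|,\qquad L^2Gw_n=w_{n-1}.$$
Absolutely convergent Fourier series form a Banach algebra. In it, $\mathcal R$ is analytic near $0$ with derivative $L^2G$. Applying this to mean-zero representatives gives, for small $\|u\|$ and $\|v\|$,
$$\|\mathcal Ru-\mathcal Rv-L^2G(u-v)\|\le C(\|u\|+\|v\|)\|u-v\|.\tag{3}$$

Choose $A$ with $A\theta+4Ca^2\le A\theta^2$. Then choose $n_0$ so large that $A\theta^{-n_0}\le|a|$ and (3) applies to norms up to $2|a|\theta^{-n_0}$. Downward induction using (3) with $v=0$ gives
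$$\|v_n^N-w_n\|\le A\theta^{-2n},\qquad n_0\le n\le N .$$
Using (3) again,
$$\|v_n^{N+1}-v_n^N\|\le A\theta^{-2N}\prod_{m=n+1}^N\big(\theta+4C|a|\theta^{-m}\big)\le C'\theta^{-N-n}.$$
So $v_n^N$ converges uniformly, modulo constants, to a potential $v_n$ with $\|v_n-w_n\|\le A\theta^{-2n}$. Hence the cut-off measures converge.

**Singularity.** For large $n$ we have $|\log\rho_{n,\psi}|\le1$. Therefore, with $Z\sim N(0,2\log L)$,
$$\int\big(\sqrt{\rho_{n,\psi}}-1\big)^2d\gamma\ge c\operatorname{Var}_\gamma(\log\rho_{n,\psi})=cL^2\operatorname{Var}v_n(\psi+Z)\ge c'\theta^{-2n}.$$
The last step holds because $\operatorname{Var}\cos(\sqrt\beta(\psi+Z))$ is a positive, continuous, periodic function of $\psi$. Thus $L^{2n}H_n\ge cL^{2n(\beta-1)}$, and Lemma 6 applies when $\beta\ge1$. ∎

### 3.3 $\Phi^4_3$: proof of Theorem 3

Here $d=3$. Put $\nu=(1-L^{-3})/(1-L^{-1})$ and define the Wick powers
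$$h_2=\psi^2-\nu,\qquad h_4=\psi^4-6\nu\psi^2+3\nu^2 .$$
The linearized map $\mathcal Lv(\psi)=\int\sum_xv(\ell\psi+z_x)\,d\gamma$ satisfies $\mathcal Lh_2=L^2h_2$ and $\mathcal Lh_4=Lh_4$.

For even $v$, let
$$r(v)=\tfrac12v''(0)+\tfrac\nu4v^{(4)}(0).$$
This is the coefficient of $h_2$ in the fourth-order Taylor polynomial of $v$ at $0$. Define $\alpha$ by
$$L^2\alpha=r\Big(-\tfrac12\operatorname{Var}_\gamma\sum_xh_4(\ell\psi+z_x)\Big).$$
With $\lambda_n=\lambda L^{-n}$ and $r_n=\alpha\lambda_n^2\log_L\lambda_n$, the cut-off potential is $v_N^N=\lambda_Nh_4+r_Nh_2$. The term $r_Nh_2$ is the second-order mass counterterm of [GK, §5.2], normalized to satisfy the required recursion $r_{n-1}=L^2(r_n+\alpha\lambda_n^2)$.

Call an even $C^5$ function $v$ *$g$-regular* if
$$\sup_{\mathbb R}|v^{(4)}-24g|\le Ag^2,\qquad\sup_{\mathbb R}|v^{(5)}|\le Ag^{5/2}.$$

**Lemma 7.** *There are $A,g_0>0$, depending only on $L$, with the following property. If $g\le g_0$, $v$ is $g$-regular and $|r(v)|\le g^{3/2}$, then $\mathcal Rv$ is $Lg$-regular and*
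$$r(\mathcal Rv)=L^2\big(r(v)+\alpha g^2\big)+O(g^{5/2}).\tag{4}$$

*Proof.* We will take $g_0\le\min(1,A^{-2})$. Then
$$23g\le v^{(4)}\le25g,\qquad|v^{(5)}|\le g^2,\qquad|v''(0)|\le Cg,\qquad v'''(0)=0 .$$
Until $A$ is fixed, all constants are independent of it. Put
$$W(\psi,z)=\sum_x\big(v(\psi+z_x)-v(\psi)\big),\qquad u(\psi)=-\log\int e^{-W}d\gamma ,$$
so that $\mathcal Rv(\sqrt L\,\psi)=L^3v(\psi)+u(\psi)$. Write $\partial=\partial_\psi$. Because $\sum z_x=0$, Taylor's formula gives
$$\partial^jW=\sum_xz_x^2\int_0^1(1-t)\,v^{(j+2)}(\psi+tz_x)\,dt,\qquad0\le j\le3.\tag{5}$$

*Moments.* We have $11gy^2-Cg\le v''(y)\le13gy^2+Cg$. Also, the quadratic form $\int_0^1(1-t)(\psi+tz_x)^2dt$ in $(\psi,z_x)$ is positive definite. With $s^2=1+g\psi^2$ and $g$ small, (5) yields
$$cs^2|z|^2\le W+\tfrac12|z|^2\le C\big(s^2|z|^2+|z|^4\big).$$
Let $\langle\cdot\rangle$ denote expectation under the probability measure proportional to $e^{-W}\gamma$. Rescaling $z$ by $s$ shows that $\langle|z|^k\rangle\le C_ks^{-k}$.

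By (5) and the bound on $v^{(5)}$,
$$|\partial W|\le Cg(|\psi|+|z|)|z|^2,\quad|\partial^2W|\le Cg|z|^2,\quad|\partial^3W|\le Cg^2|z|^2,\quad|\partial^4W|\le Cg^2|z| .$$
Since $g|\psi|/s^2\le\sqrt g$, we obtain, **uniformly in $\psi$**,
$$\langle|\partial^iW|^5\rangle^{1/5}\le Cg^{i/2},\qquad1\le i\le4 .$$

*Regularity.* Let $j\in\{4,5\}$. The difference $u^{(j)}-\langle\partial^jW\rangle$ is a fixed linear combination of products of expectations of products of the $\partial^iW$, with $1\le i<j$. In each term the orders $i$ add up to $j$. By Hölder's inequality,
$$L^{j/2}(\mathcal Rv)^{(j)}(\sqrt L\,\psi)=\sum_x\langle v^{(j)}(\psi+z_x)\rangle+O(g^{j/2}).$$
Hence
$$|(\mathcal Rv)^{(4)}-24Lg|\le(LA+C)g^2,\qquad|(\mathcal Rv)^{(5)}|\le(\sqrt L\,A+C)g^{5/2}.$$
Fix $A\ge C$. Since $L\ge2$, the function $\mathcal Rv$ is $Lg$-regular.

*Mass.* Let $u_t=-\log\int e^{-tW}d\gamma$ for $0\le t\le1$. At $\psi=0$ the corresponding tilted measures have uniformly bounded moments, and $|\partial^iW|\le Cg(1+|z|)^4$ for $0\le i\le4$. For $j\le4$, every term of $\partial_t^3\partial^ju_t(0)$ contains at least three such factors, so it is $O(g^3)$.

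By Taylor's formula in $t$, the derivatives of $\mathcal Rv$ at $0$ up to order four agree, up to $O(g^3)$, with those of
$$\mathcal Lv-\tfrac12\operatorname{Var}_\gamma\sum_xv(\ell\psi+z_x).$$
In the first term, replace $v$ by its fourth-order Taylor polynomial. By the bound on $v^{(5)}$, this changes those derivatives by $O(g^{5/2})$.

In the second term, replace $v$ by $gh_4$. Modulo a constant, $v-gh_4$ and its first four derivatives at $y$ are $O(g^{3/2}(1+|y|)^5)$. So this also costs $O(g^{5/2})$. Applying $r$ gives (4). ∎

**Iteration.** The potential $v_N^N$ is $\lambda_N$-regular. Set $\delta_n=(r(v_n^N)-r_n)/\lambda_n^2$, so that $\delta_N=0$. As long as Lemma 7 applies, (4) gives $\delta_{n-1}=\delta_n+O(\lambda_n^{1/2})$. Summing this geometric series,
$$|r(v_n^N)|\le|r_n|+C\lambda_n^{5/2}\le\lambda_n^{3/2}$$
for $n\ge n_0(\lambda,L)$. By downward induction, the hypotheses of Lemma 7 hold for $v_n^N$, with $g=\lambda_n$, whenever $n_0\le n\le N$.

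Normalize $v_n^N(0)=0$. These functions are bounded below uniformly in $N$. By Arzelà–Ascoli, every sequence of cut-offs has a subsequence along which $v_n^N\to v_n$ in $C^4_{\rm loc}$ for all $n\ge n_0$. By dominated convergence, the marginals converge. So limit points exist, and each has the form required in Lemma 6, with $v_n^{(4)}\ge23\lambda_n$.

**Singularity.** Let $f=\log\rho_{n,\psi}$ and $e=(1,-1,0,\dots,0)$. The fourth derivative of $f$ in direction $e$ is at most $-46\lambda_n$. So for every $z$ in the hyperplane,
$$\sum_{j=0}^4(-1)^j\binom4jf(z+je)\le-46\lambda_n .$$
At least one of these five points therefore has $|f|\ge2\lambda_n$. Thus five translates of the set $\{|f|\ge2\lambda_n,\ |z|\le7\}$ cover the unit ball, and this set has $\gamma$-measure at least $c$, uniformly in $n$ and $\psi$.

On this set, $|e^{f/2}-1|\ge\lambda_n/2$ for large $n$. Hence $H_n\ge c\lambda_n^2$, so $L^{3n}H_n\ge c\lambda^2L^n$. Lemma 6 completes the proof. ∎
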